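\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\LS}[1]{#1(\!(t)\!)}

\begin{document}

\title{A short proof of the finiteness of arc fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E18; Secondary 14B25}
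\keywords{Arc space, quasi-finite morphism, ramification locus, Laurent series.}

\begin{abstract}
Chiu, de Fernex and Docampo proved that the map of arc spaces induced by a
quasi-finite morphism has finite discrete fibers of bounded cardinality, and
that these fibers are finite reduced schemes away from the arcs of the
ramification locus. We deduce their theorem from two elementary lemmas, one on
counting points over field extensions and one on units in rings of Laurent
series. The proof uses neither extensions of valuations nor differentials on
the arc space, and it involves no equations. It applies over any field and
without separatedness assumptions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The finiteness theorem for arc fibers}

A morphism $f\colon X\to Y$ of schemes over a field $k$ carries arcs to arcs,
and so defines a morphism $f_\infty\colon X_\infty\to Y_\infty$ of arc spaces.
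The scheme $f_\infty^{-1}(\beta)$, called an \emph{arc fiber} in \cite{CdFD},
parameterizes the solutions of the lifting problem
\[
\xymatrix{
 & & X \ar[d]^-f \\
\Spec L[[t]] \ar[r] \ar@{-->}[urr] & \Spec k_\beta[[t]] \ar[r]_-\beta & Y
}
\]
where $L$ ranges over the extensions of the residue field $k_\beta$ of
$\beta\in Y_\infty$. Even for a morphism of varieties, this scheme is given by
infinitely many equations in infinitely many unknowns. Chiu, de Fernex and
Docampo showed that it nevertheless inherits the finiteness of the fibers
of~$f$. The aim of this paper is to give a short proof of their result, in the
following form.

\begin{introtheorem}[Theorem~\ref{t:main}]
\label{t:intro}
Let $k$ be any field, $X$ a quasi-compact $k$-scheme, and $f\colon X\to Y$ a
quasi-finite $k$-morphism with ramification locus $R=\Supp\Omega_{X/Y}$.
\begin{enumerate}
\item The fibers of $f_\infty$ are finite discrete spaces, and their
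cardinalities are bounded.
\item The fiber of $X_\infty\setminus R_\infty\to Y_\infty$ over any point
$\beta$ is finite \'etale over $k_\beta$. In particular, it is a finite reduced
$k_\beta$-scheme.
\end{enumerate}
\end{introtheorem}

This contains \cite[Theorem~6.1]{CdFD}, where $k$ is also assumed to be perfect
and $X$ to be separated.

\subsection{Outline of the proof}

One may assume that $f$ is separated. Let $F$ be an arc fiber. A lifting is
determined by its restriction to $\Spec\LS{L}$, so the number of $L$-points of
$F$ is bounded independently of the field $L$. \emph{We choose $L$ so that this
number is as large as possible.} No new points can then appear over a larger
field, hence every point of $F_L$ is rational. This gives (1).

Now let $A$ be a local ring of the discrete scheme $F_L$. Then $\LS{A}$ is
again a local ring. The tautological family and the constant family of liftings
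over $A$ agree at the closed point of $\Spec\LS{A}$. Away from $R$ the diagonal
of $f$ is open, so the two families coincide. Thus $A=L$, and this gives (2).

\subsection{Comparison with earlier work}

In \cite{CdFD} the theorem is reached through a study of the residue field
extensions $k_\alpha/k_\beta$, for $\alpha\in f_\infty^{-1}(\beta)$. The proof
there has four main steps.
\begin{itemize}
\item Algebraicity of $k_\alpha/k_\beta$ comes from an analysis of algebraic
elements in fields of Laurent series (Lemma~3.3 and Proposition~3.6).
\item Its finiteness, for $\alpha\notin R_\infty$, comes from the deformation
$\alpha(s+t)$ and the theory of extensions of valuations (Proposition~3.7).
\item Its separability comes from the description of $\Omega_{X_\infty/k}$ in
\cite{dFD20} (Theorem~4.3). This is where $k$ has to be perfect.
\item Reducedness comes from a reduction to a square system of equations, a
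Taylor expansion and a lemma on matrices (Proposition~5.10 and Lemma~5.11).
\end{itemize}
Here the maximal choice of $L$ replaces the first step, and the openness of the
diagonal replaces the computation in the last. The two middle steps disappear,
because the equality $A=L$ gives finiteness, separability and reducedness at
once.

Several ideas are borrowed. Counting liftings by embeddings into a field of
Laurent series is the method of \cite[Proposition~5.9]{CdFD}, where it is
applied over $\overline{k_\beta}$ once algebraicity is known. Testing
reducedness by uniqueness of deformations, and inverting $t$ for that purpose,
is the strategy of \cite[Propositions~4.10 and~5.10]{CdFD}; for the use of test
rings see also \cite{Dri02}. Lemma~\ref{l:local} is the familiar criterion for
a Laurent series to be a unit, cf.\ \cite[Proposition~1.3.1]{KV04}.

Two other works are closely related. Nicaise and Sebag
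\cite[Section~2.3]{NS10} described the relative arc schemes of quasi-finite and
of formally unramified morphisms, which covers the fibers over constant arcs.
More recently, Docampo, Miller and Overton-Walker \cite{DMO26} used cotangent
complexes of derived arc spaces to remove the perfectness assumption from the
third step above, for schemes essentially of finite type over $k$.

\subsection{Closing remarks}

The heart of the paper is Section~\ref{s:fiber}, and Theorem~\ref{t:intro}
follows at the start of Section~\ref{s:quasi-finite}. No result of \cite{CdFD}
is used. The remainder is not needed for Theorem~\ref{t:intro}. It shows that
the same argument yields the effective bound, the pointwise statements and the
finite separability of residue field extensions found in \cite{CdFD}. We do not
revisit the results of that paper on cotangent maps, on the ramification locus
of $f_\infty$, or on stable points.

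\section{Preliminaries on arcs and their liftings}

We refer to \cite[Section~2.1]{NS10} for the construction of the arc space
$X_\infty$ of a $k$-scheme $X$. If $X$ is covered by open sets $U_i$, then
$X_\infty$ is covered by the open sets $(U_i)_\infty$. If $X=\Spec B$, then
$X_\infty$ represents the functor $A\mapsto\Hom_k(B,A[[t]])$ on $k$-algebras.
When $A$ is local, so is $A[[t]]$, and a morphism $\Spec A[[t]]\to X$ factors
through every open set containing the image of the closed point. Hence, for
every $X$ and every local $k$-algebra $A$,
\[
X_\infty(A)=\Hom_k(\Spec A[[t]],X).
\]

The residue field of a point $p$ of a scheme is written $k_p$. A point
$\alpha\in X_\infty$ defines a morphism $\Spec k_\alpha[[t]]\to X$, and the
images of the closed and generic points are written $\alpha(0)$ and
$\alpha(\eta)$. A closed subscheme $W\subset X$ gives a closed subscheme
$W_\infty\subset X_\infty$, and since $k_\alpha[[t]]$ is a domain we have
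\begin{equation}
\label{eq:open}
X_\infty\setminus W_\infty=\{\alpha\in X_\infty\mid\alpha(\eta)\notin W\}.
\end{equation}

Let $f\colon X\to Y$ be a $k$-morphism, let $\beta\in Y_\infty$, and set
$y=\beta(\eta)$. For a local $k_\beta$-algebra $A$, the arc $\beta$ makes
$\Spec A[[t]]$ a $Y$-scheme, and the $A$-points of the $k_\beta$-scheme
$f_\infty^{-1}(\beta)$ are
\begin{equation}
\label{eq:liftings}
f_\infty^{-1}(\beta)(A)=\Hom_Y(\Spec A[[t]],X).
\end{equation}
The ring $\LS{A}=A[[t]][t^{-1}]$ is an algebra over $\LS{k_\beta}$, hence over
$k_y$. So every element $\gamma$ of \eqref{eq:liftings} restricts to a
$k_y$-morphism
\[
\gamma_\eta\colon\Spec\LS{A}\to f^{-1}(y).
\]

A scheme over a field $K$ is \emph{finite \'etale} if it is the spectrum of a
finite product of finite separable extensions of $K$. Equivalently, it is
$\Spec S$ where $S\otimes_KL\simeq L^n$ for some field extension $L/K$ and some
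$n\ge0$. The diagonal of such a scheme is an open immersion.

Quasi-finite morphisms are understood to be of finite type. We use two standard
facts about a morphism $f\colon X\to Y$, neither of which involves arcs.
\begin{enumerate}
\item[(F1)] If $f$ is quasi-finite and $X$ is quasi-compact, then there is an
integer $N$ such that each fiber $f^{-1}(y)$ is finite of degree at most $N$
over $k_y$ \cite[Tag~03JA]{Stacks}. This is also the source of uniformity in
\cite{CdFD}.
\item[(F2)] If $f$ is locally of finite type, then $R=\Supp\Omega_{X/Y}$ is
closed, and each scheme $f^{-1}(y)\setminus R$ is a disjoint union of spectra
of finite separable extensions of $k_y$ \cite[Tag~02G7]{Stacks}.
\end{enumerate}

\section{Finiteness of a single arc fiber}
\label{s:fiber}

In this section we fix an arc on $Y$ and consider those liftings whose generic
point lies in a prescribed open part of the fiber of $f$.

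\begin{theorem}
\label{t:fiber}
Let $f\colon X\to Y$ be a separated morphism of schemes over a field $k$, let
$\beta\in Y_\infty$, and set $y=\beta(\eta)$. Let $Z\subset f^{-1}(y)$ be an
open subscheme such that $Z_\red$ is finite over $k_y$, and put
\[
d=\sum_{x\in Z}[k_x:k_y]_\sep,
\qquad
F=\{\alpha\in f_\infty^{-1}(\beta)\mid\alpha(\eta)\in Z\}.
\]
Regard $F$, using \eqref{eq:open}, as an open subscheme of
$f_\infty^{-1}(\beta)$.
\begin{enumerate}
\item The space $F$ is discrete and has at most $d$ points.
\item If $Z$ is finite \'etale over $k_y$, then $F$ is finite \'etale over
$k_\beta$, of degree at most $d$.
\end{enumerate}
\end{theorem}

Each assertion rests on one lemma. For a scheme $F$ over a field $K$ and a
field extension $L/K$, we write $F(L)=\Hom_K(\Spec L,F)$ and
$F_L=F\times_K\Spec L$.

\begin{lemma}
\label{l:count}
Let $F$ be any scheme over a field $K$, and suppose that $|F(L)|\le d$ for
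every field extension $L/K$. Then there is an extension $L/K$ such that every
point of $F_L$ has residue field $L$. For this $L$, both $F_L$ and $F$ are
discrete with at most $d$ points.
\end{lemma}

\begin{proof}
Choose $L$ so that $|F(L)|$ is maximal, and let $p\in F_L$. By maximality the
inclusion $F(L)\subset F(k_p)$ is an equality. So the canonical morphism
$\Spec k_p\to F_L$ factors through an $L$-rational point, that is, $k_p=L$.
Thus $F_L$ has at most $d$ points. They are closed because they are rational,
so $F_L$ is discrete.

The projection $F_L\to F$ is surjective, so $F$ has at most $d$ points. It is
also flat, so generizations lift along it \cite[Theorem~9.5]{Mat89}. Hence no
point of $F$ is a specialization of another, and the finite space $F$ is
discrete.
\end{proof}

\begin{lemma}
\label{l:local}
Let $A$ be a ring with a unique prime ideal $\fm$, and let $L=A/\fm$. Then
$\LS{A}$ is a local ring with residue field $\LS{L}$.
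\end{lemma}

\begin{proof}
It suffices to show that every $g=\sum a_it^i$ outside the kernel of the
surjection $\LS{A}\to\LS{L}$ is a unit. Let $e$ be the least index with
$a_e\notin\fm$. Then $\sum_{i\ge e}a_it^i$ is $t^e$ times a unit of $A[[t]]$,
while $\sum_{i<e}a_it^i$ is a finite sum of nilpotent elements. So $g$ is a
unit plus a nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fiber}]
(1) Let $L/k_\beta$ be any field extension. For $\gamma\in F(L)$, the
$k_y$-morphism $\gamma_\eta\colon\Spec\LS{L}\to Z$ amounts to a point $x\in Z$
together with a $k_y$-embedding $k_x\to\LS{L}$. There are at most $d$ such
pairs. Since $f$ is separated, $\gamma_\eta$ determines $\gamma$. Therefore
$|F(L)|\le d$, and Lemma~\ref{l:count} applies.

(2) Take $L$ as in Lemma~\ref{l:count}. Each point of the discrete scheme $F_L$
is an open subscheme $\Spec A$, where $A$ is an $L$-algebra with a unique prime
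ideal and with residue field $L$. We claim that $A=L$.

Consider the inclusion $\Spec A\hookrightarrow F_L$ and the constant morphism
$\Spec A\to\Spec L\to F_L$ with the same image. By \eqref{eq:liftings} they
correspond to two $Y$-morphisms
\[
\gamma,\gamma'\colon\Spec A[[t]]\to X
\]
which agree on $\Spec L[[t]]$. Thus $\gamma_\eta$ and $\gamma'_\eta$ agree on
$\Spec\LS{L}$, and they send it into $Z$. By Lemma~\ref{l:local}, the only open
subset of $\Spec\LS{A}$ containing the point $\Spec\LS{L}$ is the whole space.
It follows first that $\gamma_\eta$ and $\gamma'_\eta$ both factor through $Z$.
Their equalizer is then an open subscheme, because the diagonal of $Z$ over
$k_y$ is an open immersion, and it contains $\Spec\LS{L}$. Hence
$\gamma_\eta=\gamma'_\eta$.

The morphisms $\gamma$ and $\gamma'$ agree at the closed point, so they factor
through a common affine open subset of $X$. As $A[[t]]\to\LS{A}$ is injective,
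we get $\gamma=\gamma'$. In other words, the identity of $A$ equals the
composite $A\to L\to A$, which proves the claim.

Finally, $F$ is finite and discrete, so it is affine, say $F=\Spec S$. By the
claim, $S\otimes_{k_\beta}L\simeq L^n$ with $n\le d$. So $F$ is finite \'etale
of degree $n$ over $k_\beta$.
\end{proof}

The double cover of the line, also studied in \cite[Section~7]{CdFD}, shows
the role of the field $L$ and of the hypothesis in (2).

\begin{example}
Let $f\colon\mathbb A^1_k\to\mathbb A^1_k$ be given by $v=u^2$, in
characteristic different from $2$, and let $\beta$ be the arc $v=at^2$ with
$a\in k$. If $a$ is not a square, then the liftings are $u=\pm\sqrt a\,t$ and
the arc fiber is $\Spec k(\sqrt a)$; one can take $L=k(\sqrt a)$. If $a=0$,
then $\beta(\eta)$ is the branch point, and the arc fiber is cut out in
$\Spec k[u_0,u_1,\dots]$ by the coefficients of $(\sum u_it^i)^2$. It has a
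single point, but its tangent space is infinite dimensional because the
equations are quadratic forms.
\end{example}

\section{The case of quasi-finite morphisms}
\label{s:quasi-finite}

We now let the arc $\beta$ vary and prove the theorem stated in the
introduction.

\begin{theorem}
\label{t:main}
Let $k$ be any field, $X$ a quasi-compact $k$-scheme, and $f\colon X\to Y$ a
quasi-finite $k$-morphism with ramification locus $R=\Supp\Omega_{X/Y}$.
\begin{enumerate}
\item The fibers of $f_\infty$ are finite discrete spaces, and their
cardinalities are bounded.
\item The fiber of $X_\infty\setminus R_\infty\to Y_\infty$ over any point
$\beta$ is finite \'etale over $k_\beta$. In particular, it is a finite reduced
$k_\beta$-scheme.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ be as in (F1), let $\beta\in Y_\infty$, and set $y=\beta(\eta)$.
Suppose first that $f$ is separated. Theorem~\ref{t:fiber}(1) with
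$Z=f^{-1}(y)$ gives (1), with the bound $N$. Next take
$Z=f^{-1}(y)\setminus R$, which is finite \'etale over $k_y$ by (F2). Then
$F=f_\infty^{-1}(\beta)\setminus R_\infty$ by \eqref{eq:open}, and
Theorem~\ref{t:fiber}(2) gives (2).

In general, cover $X$ by affine open sets $U_1,\dots,U_r$. The morphisms
$U_i\to Y$ are separated and their fibers are open in those of $f$, so the
preceding argument applies to each of them. Since the open sets $(U_i)_\infty$
cover $X_\infty$, both assertions follow, with the bound $rN$ in~(1).
\end{proof}

We also recover the effective bound of \cite[Theorem~6.3]{CdFD}. The argument
is the classical one for closed fibers \cite[Theorem~2.28]{Sha13}, applied
directly to an arbitrary geometric fiber.

\begin{corollary}
Let $k$ be algebraically closed, and let $f\colon X\to Y$ be a finite morphism
from a variety onto a normal variety. Then every fiber of $f_\infty$ has at
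most $[k(X):k(Y)]_\sep$ points.
\end{corollary}

\begin{proof}
Given $\beta\in Y_\infty$, let $\Spec C$ be an affine neighborhood of
$y=\beta(\eta)$, with preimage $\Spec B$. Let $\varphi_1,\dots,\varphi_d$ be the
$C$-algebra maps $B\to\overline{k_y}$. Their number is the integer $d$ of
Theorem~\ref{t:fiber} for $Z=f^{-1}(y)$, so it is enough to bound $d$.

Since $k$ is infinite, $B$ is not the union of the proper subspaces
$\ker(\varphi_i-\varphi_j)$, $i\ne j$. Choose $b\in B$ outside all of them. As
$C$ is normal and $b$ is integral over $C$, the minimal polynomial of $b$ over
$k(Y)$ lies in $C[T]$. Write it as $Q(T^q)$, where $q$ is a power of the
characteristic exponent of $k$ and $Q\in C[T]$ is monic of degree
$[k(Y)(b):k(Y)]_\sep$. The elements $\varphi_i(b)^q$ are $d$ distinct roots of
the image of $Q$ in $\overline{k_y}[T]$. Hence
$d\le\deg Q\le[k(X):k(Y)]_\sep$.
\end{proof}

\section{Local properties and residue field extensions}

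The freedom to choose $Z$ in Theorem~\ref{t:fiber} yields the refinements of
the finiteness theorem given in \cite{CdFD}, now over any field. The choice
$Z=f^{-1}(y)$ gives Theorem~5.5 there. The next statement contains Theorems~5.4
and~3.1(2) there, and adds a bound on the degree.

\begin{corollary}
Let $f\colon X\to Y$ be any morphism of schemes over a field $k$. Let
$\alpha\in X_\infty$ be an arc with image $\beta\in Y_\infty$, and let $x\in X$
and $y\in Y$ be the generic points of these two arcs.
\begin{enumerate}
\item If $x$ is isolated in $f^{-1}(y)$ and $k_x/k_y$ is finite, then $\alpha$
is isolated in $f_\infty^{-1}(\beta)$.
\item If $f$ is unramified at $x$, then the local ring of
$f_\infty^{-1}(\beta)$ at $\alpha$ is a finite separable field extension of
$k_\beta$.
\item If $k_x/k_y$ is finite separable of degree $d$, then $k_\alpha/k_\beta$
is finite separable of degree at most $d$.
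\end{enumerate}
\end{corollary}

\begin{proof}
Passing to affine neighborhoods of $\alpha(0)$ and $\beta(0)$, we may assume
that $X=\Spec B$ and $Y=\Spec C$. In particular $f$ is separated. Assertions
(1) and (2) follow from Theorem~\ref{t:fiber} applied to the open subscheme
$Z=\{x\}$ of $f^{-1}(y)$. In case (2), this set is open and finite \'etale over
$k_y$ by (F2), applied to a neighborhood of $x$.

For (3), replace $X$ by the closure of $x$ with its reduced structure. This
replaces $X_\infty$ by a closed subscheme containing $\alpha$, so $k_\alpha$
does not change. Now $B$ is a domain with fraction field $k_x$, and the kernel
of $C\to B$ is the prime ideal of $y$. Hence $B\otimes_Ck_y$ is a localization
of $B$ lying between $k_y$ and $k_x$. It is a field because $k_x/k_y$ is
algebraic, so it equals $k_x$. Thus $f^{-1}(y)=\Spec k_x$, and
Theorem~\ref{t:fiber}(2) applies with $Z=f^{-1}(y)$.
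\end{proof}

\end{document}
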